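\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ucsc}{Union-closed sets conjecture}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}

\title{The union-closed sets conjecture for graphs\\ with small induced matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Frankl's conjecture, with the exact constant $\frac12$, for every union-closed
family with $N$ members and VC-dimension at most $10^{-4}\log\log N$. In the graph
formulation, these are the bipartite graphs with $N$ maximal stable sets and no induced
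matching of larger size than this. It follows that for every $d$ the conjecture holds for
all but finitely many lattices of breadth at most $d$, and thus of height or dimension at
most $d$. The order $\log\log N$ cannot be improved without settling the whole problem:
the same statement with an arbitrary constant in place of $10^{-4}$ is equivalent to the
conjecture. We show that the case of regular bipartite graphs is equivalent to it as well.
\end{abstract}

\section{Introduction}

A family $\F$ of sets is \emph{union-closed} if it contains the union of any two of its
members. All families and sets in this paper are finite. The \emph{frequency} of an
element is the proportion of members that contain it. The following conjecture goes back
to Frankl in 1979.

\begin{ucsc}
Every union-closed family with a non-empty member has an element of frequency at
least~$\frac12$.
\end{ucsc}

The survey~\cite{BS} describes the first decades of work on the problem.
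Gilmer~\cite{Gilmer} used entropy to show that some element has frequency at least $0.01$.
The constant was raised to $(3-\sqrt5)/2$ by Alweiss, Huang and Sellke~\cite{AHS}, Chase
and Lovett~\cite{CL} and Sawin~\cite{Sawin}, and then slightly further in
\cite{Cambie,CS,Liu,Yu}. Jiang~\cite{Jiang} gives a computer-assisted proof of the
bound $0.38288$.

The constant $\frac12$ itself is known only under strong assumptions. Balla, Bollob\'as
and Eccles~\cite{BBE} and Karpas~\cite{Karpas} treat families that fill a large part of
the power set. At the other end lie families that are simple as ordered sets, and here
progress has been made one small case at a time. Chains of at most three non-empty members
were dealt with by Tian~\cite{Tian3} and Colbert~\cite{Colbert}, and chains of at most
four by Tian~\cite{Tian4}. A computer-assisted proof for five is reported
in~\cite{Fischetti}. Cz\'edli and Schmidt~\cite{CzS} proved the lattice version of the
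conjecture for planar semimodular lattices, and Joshi, Waphare and Kavishwar~\cite{JWK}
for dismantlable lattices. Both classes have breadth at most two.

Bruhn, Charbit, Schaudt and Telle~\cite{BCST} translated the conjecture into graph theory.
Call a vertex \emph{rare} if it lies in at most half of the maximal stable sets, and say
that a bipartite graph \emph{satisfies Frankl's conjecture} if it has no edge or has a rare
vertex in each bipartition class. They showed that the union-closed sets conjecture holds
if and only if all bipartite graphs satisfy Frankl's conjecture. They verified this for
four graph classes and asked about further ones, among them the regular graphs; see also
Nived~\cite{Nived}.

\medskip
In this paper we treat all heights and all breadths at once, provided that the family is
large. A set $S$ is \emph{shattered} by $\F$ if each subset of $S$ is the intersection of
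$S$ with a member of $\F$. The \emph{VC-dimension} of $\F$ is the largest size of a
shattered set. Logarithms are to base~$2$.

\begin{theorem}\label{main}
Let $d\ge1$, and let $\F$ be a union-closed family with $N$ members and VC-dimension at
most~$d$. If $\log\log N\ge 10^4d$, then some element has frequency greater than
\[
\frac12+\frac{\log\log N}{32\log N}.
\]
\end{theorem}

In a bipartite graph, the VC-dimension becomes the size of a largest induced matching. In
a lattice it is bounded by the \emph{breadth}, the largest size of a set whose join is not
the join of any proper subset. The breadth, in turn, is at most the height and at most the
order dimension. A graph is \emph{twin-free} if its vertices have pairwise distinct
neighbourhoods. Deleting one of two twins does not affect which vertices are rare.

\begin{corollary}\label{classes}
Let $d\ge 1$ be an integer.
\begin{enumerate}[\rm (a)]
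\item A bipartite graph with at least $2^{2^{10^4d}}$ maximal stable sets and no induced
matching of more than $d$ edges satisfies Frankl's conjecture. In particular, so do all but
finitely many twin-free bipartite graphs without such a matching.
\item All but finitely many finite lattices of breadth at most $d$ have a join-irreducible
element that lies below at most half of the elements.
\end{enumerate}
\end{corollary}

The double logarithm in Theorem~\ref{main} may look like a weakness of the method. It is,
however, exactly the order at which the full difficulty of the conjecture appears.

\begin{theorem}\label{barrier}
If the union-closed sets conjecture is false, then there is a constant $C$ and there are
arbitrarily large counterexamples $\F$ of VC-dimension at most $C\log\log|\F|$.
\end{theorem}

So the conjecture is equivalent to the assertion that, for \emph{every} constant $C$, it
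holds for all sufficiently large families of VC-dimension at most $C\log\log N$.
Theorem~\ref{main} proves this assertion for $C=10^{-4}$. The question about regular
graphs also turns out to contain the whole problem.

\begin{theorem}\label{regular}
If all regular bipartite graphs satisfy Frankl's conjecture, then the union-closed sets
conjecture is true.
\end{theorem}

We do not prove the conjecture itself, and we do not improve the constant for general
families.

The proof of Theorem~\ref{main} builds on Gilmer's comparison of a random member $X$ with
the union $X\cup Y$ of two independent copies. Our first new step is to show that the
inequality which would give the constant~$\frac12$ holds up to an additive error $O(d)$,
whatever the size of the family. The second step removes this error. If no frequency is
much above $\frac12$, then the distribution of $X\cup Y$ must be fairly close to uniform.
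We can then \emph{subtract} a small multiple of it from the uniform distribution, which
pushes all probabilities below $\frac12$ at the cost of at most one bit of entropy. A
second application of the inequality gives a contradiction.

\section{The defect of a union-closed family}

We write $H$ for Shannon entropy and $h(x)=-x\log x-(1-x)\log(1-x)$ for the binary entropy
function. A \emph{random member} of $\F$ may have any distribution on $\F$, not necessarily
the uniform one.

Let us say that a union-closed family $\F$ has \emph{defect at most $C$}, where $C\ge0$, if
\begin{equation}\label{defect}
H(X\cup Y)\ge 2(1-p)H(X)-C
\end{equation}
whenever $X$ and $Y$ are independent, identically distributed random members of $\F$ and
$p\le1$ is such that $\Pr[j\in X]\le p$ for every element $j$.

To estimate the defect, we number the elements as $1,\ldots,n$, in any order. Let $X_j$ be
the indicator of $j\in X$, and let $X_{<j}$, $X_{\le j}$ and $X_S$ be the corresponding
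tuples of indicators. We use the same notation for $Y$, and put
\begin{gather*}
x_j=\Pr[X_j=0\mid X_{<j}],\qquad y_j=\Pr[Y_j=0\mid Y_{<j}],\\
\delta_j=\min\{x_jh(y_j),\,y_jh(x_j)\}.
\end{gather*}
The next lemma is a variant of Gilmer's argument~\cite{Gilmer}. The symmetric expression
$xh(y)+yh(x)$ in its proof was used by Chase and Lovett~\cite{CL}.

\begin{lemma}\label{chain}
With $X$, $Y$ and $p$ as above, and for any numbering of the elements,
\[
H(X\cup Y)\ge 2(1-p)H(X)-\sum_{j=1}^n\E[\delta_j].
\]
\end{lemma}
\begin{proof}
Put $Z=X\cup Y$. Since $Z_{<j}$ is a function of $X_{<j}$ and $Y_{<j}$, the chain rule gives
\[
H(Z)\ge\sum_j H(Z_j\mid X_{<j},Y_{<j})=\sum_j\E[h(x_jy_j)].
\]
As $h$ is concave and $h(0)=0$, we have $h(xy)\ge\max\{xh(y),yh(x)\}$. Hence
$h(x_jy_j)\ge x_jh(y_j)+y_jh(x_j)-\delta_j$. By independence,
\[
\E[x_jh(y_j)]=\E[y_jh(x_j)]=\Pr[X_j=0]\,H(X_j\mid X_{<j})\ge(1-p)H(X_j\mid X_{<j}).
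\]
It remains to sum over $j$.
\end{proof}

Applied to the uniform distribution, \eqref{defect} only yields a frequency of at least
$\frac12-C/(2\log N)$. We now show that the true value is on the other side of~$\frac12$.

\begin{theorem}\label{criterion}
Let $\F$ be a union-closed family with $N$ members and defect at most~$C$. If
$\log\log N\ge16(C+1)$, then some element has frequency greater than
$\frac12+\frac{\log\log N}{32\log N}$.
\end{theorem}
\begin{proof}
Put
\[
L=\log N,\qquad K=\sqrt L,\qquad \eta=\frac{\log L}{32L}.
\]
Then $L\ge2^{16}$, so that $\log L\le K$ and $\eta\le\frac1{16K}$. Suppose that all
frequencies are at most $\frac12+\eta$.

Let $X$ and $Y$ be independent uniform members of $\F$, and let $\nu$ be the distribution
of $X\cup Y$. It is a distribution on $\F$, and by~\eqref{defect},
\begin{equation}\label{KL}
\sum_{S\in\F}\nu(S)\log\big(N\nu(S)\big)=L-H(X\cup Y)\le2\eta L+C\le\tfrac14\log K-1.
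\end{equation}
Call $S\in\F$ \emph{heavy} if $\nu(S)>K/N$, and let $\theta$ be the $\nu$-probability of
the heavy members. Each term on the left of~\eqref{KL} is at least $-1/N$, because
$t\log t\ge-1$ for all $t\ge0$. The left side is therefore at least $\theta\log K-1$, and
we obtain $\theta\le\frac14$.

Now define weights on $\F$ by
\[
w(S)=\begin{cases}1/N&\text{if $S$ is heavy,}\\ 1/N-\nu(S)/K&\text{otherwise.}\end{cases}
\]
They are non-negative, and their sum $W=1-(1-\theta)/K$ lies between $\frac12$ and~$1$.
Consider an element $j$ of frequency $p$. It lies in $X\cup Y$ with probability $2p-p^2$.
The function $p\mapsto p-(2p-p^2)/K$ is increasing on $[0,1]$, and $2p-p^2\ge\frac34$ at
$p=\frac12+\eta$. Thus
\[
\sum_{S\ni j}w(S)\le p-\frac{2p-p^2-\theta}{K}\le\frac12+\eta-\frac{3/4-\theta}{K},
\]
and so
\[
\sum_{S\ni j}w(S)-\frac W2\le\eta-\frac{1-2\theta}{4K}\le\eta-\frac1{8K}\le-\frac1{16K}.
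\]

Let $X'$ and $Y'$ be independent random members with distribution $w/W$. We have just
seen that $\Pr[j\in X']\le\frac12-\frac1{16K}$ for every $j$. No member has probability
above $2/N$, so $H(X')\ge L-1$. Using~\eqref{defect} once more, we get
\[
L\ge H(X'\cup Y')\ge\Big(1+\frac1{8K}\Big)(L-1)-C.
\]
This means that $L-1\le8K(C+1)\le\frac12K\log L\le\frac12L$, a contradiction.
\end{proof}

The quantity in~\eqref{KL} is the relative entropy of $\nu$ with respect to the uniform
distribution. Gilmer~\cite{Gilmer} proposed to exploit it through an inequality for
arbitrary distributions, which was refuted by Sawin~\cite{Sawin} and Ellis~\cite{Ellis}.
The proof above uses only that this quantity is small.

\section{Application to two classes of families}

We begin with families without long chains, where the argument is very short and gives a
better constant.

\begin{theorem}\label{height}
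Let $\F$ be a union-closed family with $N$ members in which no chain has more than $k$
members. If $\log\log N\ge16k$, then some element has frequency greater than~$\frac12$.
\end{theorem}
\begin{proof}
By Theorem~\ref{criterion} and Lemma~\ref{chain}, it suffices to show that
$\sum_j\E[\delta_j]\le k-1$ for every random member $X$. We have $\delta_j\le x_j$, and
$\delta_j=0$ if $x_j=1$. So $\sum_j\E[\delta_j]$ is at most the expected number of
elements $j$ with $x_j<1$ and $j\notin X$.

Fix an outcome of $X$. For $0\le j\le n$, let $M_j$ be the union of all members that avoid
$\{1,\ldots,j\}\sm X$. As $X$ is such a member, $M_j$ belongs to $\F$, and
$M_0\supseteq M_1\supseteq\cdots\supseteq M_n$. If $x_j<1$, then some member agrees with
$X$ on $\{1,\ldots,j-1\}$ and contains $j$, so that $j\in M_{j-1}$. If also $j\notin X$,
then $j\notin M_j$. This can happen for at most $k-1$ elements~$j$.
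\end{proof}

A family of small VC-dimension may contain arbitrarily long chains, and the order of the
elements then has to be chosen with care. For the proof of Theorem~\ref{main} we need two
known results. The \emph{trace} of $\F$ on a set $S$ is the family $\{A\cap S:A\in\F\}$.
It is union-closed if $\F$ is.

\begin{theorem}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{sauer}
Let $T\ge d\ge1$. If $\F$ has VC-dimension at most $d$, then its trace on a set of at most
$T$ elements has at most $(eT/d)^d$ members.
\end{theorem}

\begin{theorem}[Gilmer~{\cite[Theorem~1]{Gilmer}}]\label{gilmer}
Let $X$ and $Y$ be independent, identically distributed random subsets of a finite set. If
$\Pr[j\in X]\le0.01$ for every $j$, then $H(X\cup Y)\ge1.26\,H(X)$.
\end{theorem}

Iterating Gilmer's theorem shows that sparse random members have little entropy.

\begin{lemma}\label{sparse}
Let $\rho>0$, and let $X$ be a random member of a union-closed family $\G$ such that
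$\Pr[j\in X]\le\rho$ for every $j$. Then $H(X)\le5\rho^{1/3}\log|\G|$.
\end{lemma}
\begin{proof}
If $\rho>0.01$, then $5\rho^{1/3}>1$ and there is nothing to prove. Otherwise let $m$ be
the largest integer with $2^{m-1}\rho\le0.01$. For $0\le i\le m$, let $Z^i$ be the union
of $2^i$ independent copies of $X$. Theorem~\ref{gilmer} applies to
$Z^0,\ldots,Z^{m-1}$, and $1.26>2^{1/3}$. Hence $\log|\G|\ge H(Z^m)\ge2^{m/3}H(X)$.
Finally, $2^{-m/3}<(100\rho)^{1/3}<5\rho^{1/3}$.
\end{proof}

\begin{lemma}\label{vcdefect}
Let $d\ge1$ be an integer. A union-closed family of VC-dimension at most $d$ has defect at
most $502d$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be independent, identically distributed random members. We number the
elements greedily: once $1,\ldots,j-1$ are chosen, $j$ is a remaining element that maximises
\[
e_j=H(X_j\mid X_{<j}).
\]
Since conditioning does not increase entropy, $e_1\ge e_2\ge\cdots\ge e_n$. By
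Lemma~\ref{chain}, it is enough to show that $\sum_j\E[\delta_j]\le502d$. The first $d$
elements contribute at most $d$ to this sum.

We split the other elements into intervals. Fix an integer $\ell\ge0$ such that
$T=2^\ell d$ is smaller than $n$, and put
\[
B=\{j\le n:T<j\le2T\},\qquad\Lambda=(\ell+2)d,\qquad\rho=2^{-3\ell/4}.
\]
By Theorem~\ref{sauer}, the trace on any set of at most $T$ elements has at most
$2^\Lambda$ members. In particular, $Te_T\le H(X_{\le T})\le\Lambda$. By the greedy choice,
it follows that
\begin{equation}\label{greedy}
H(Y_j\mid Y_{\le T})\le\frac\Lambda T\quad\text{for all }j\in B,
\qquad\text{and}\qquad\sum_{j\in B}e_j\le\Lambda.
\end{equation}
For $j\in B$ let $\pi_j=\Pr[Y_j=1\mid Y_{\le T}]$. We distinguish two cases according to
the size of~$\pi_j$.

If $\pi_j\le\rho$, we use $\delta_j\le h(y_j)$. Fix an outcome $a$ of $Y_{\le T}$. This
determines the set $S=\{j\in B:\pi_j\le\rho\}$. Conditional on $Y_{\le T}=a$, the set
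$Y\cap S$ is a random member of the trace on $S$, and it contains each element with
probability at most $\rho$. The chain rule and Lemma~\ref{sparse} give
\[
\sum_{j\in S}\E[h(y_j)\mid Y_{\le T}=a]
=\sum_{j\in S}H(Y_j\mid Y_{<j},\,Y_{\le T}=a)
\le H(Y_S\mid Y_{\le T}=a)\le5\rho^{1/3}\Lambda.
\]
Averaging over $a$, we obtain
\begin{equation}\label{light}
\sum_{j\in B}\E[\delta_j\one_{\pi_j\le\rho}]\le5\rho^{1/3}\Lambda.
\end{equation}

If $\pi_j>\rho$, we use $\delta_j\le y_jh(x_j)$. In this case
$h(\pi_j)\ge2\pi_j(1-\pi_j)\ge2\rho(1-\pi_j)$. As $\E[y_j\mid Y_{\le T}]=1-\pi_j$, we get
from~\eqref{greedy} that
\[
\E[y_j\one_{\pi_j>\rho}]=\E[(1-\pi_j)\one_{\pi_j>\rho}]
\le\frac{\E[h(\pi_j)]}{2\rho}\le\frac{\Lambda}{2\rho T}.
\]
The variable $h(x_j)$ is independent of $Y$ and has expectation $e_j$. Therefore
\begin{equation}\label{notlight}
\sum_{j\in B}\E[\delta_j\one_{\pi_j>\rho}]\le\frac{\Lambda}{2\rho T}\sum_{j\in B}e_j
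\le\frac{\Lambda^2}{2\rho T}.
\end{equation}

The bounds in~\eqref{light} and~\eqref{notlight} add up to
$\frac d2(\ell+2)(\ell+12)z^\ell$, where $z=2^{-1/4}$. Since
\[
\sum_{\ell\ge0}(\ell^2+14\ell+24)z^\ell
=\frac{z(1+z)}{(1-z)^3}+\frac{14z}{(1-z)^2}+\frac{24}{1-z}<385+466+151=1002,
\]
all intervals together contribute at most $501d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $d$ is an integer. As $16(502d+1)\le10^4d$, the assertion follows from
Lemma~\ref{vcdefect} and Theorem~\ref{criterion}.
\end{proof}

Let us recall the translation from~\cite{BCST}. For a bipartite graph $G$ with classes $U$
and $W$, let $\F(G)$ be the family of all unions of neighbourhoods of vertices in $W$,
including the empty union. Then $S\mapsto U\sm S$ is a bijection from the maximal stable
sets of $G$ to $\F(G)$. So a vertex of $U$ is rare if and only if its frequency in $\F(G)$
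is at least~$\frac12$.

\begin{proof}[Proof of Corollary~\ref{classes}]
(a) Suppose that $\F(G)$ shatters $\{u_1,\ldots,u_k\}$. For each $i$, some member meets
this set in $u_i$ alone, and so some $w_i\in W$ is adjacent to $u_i$ and to no other $u_j$.
The edges $u_iw_i$ form an induced matching. Hence $\F(G)$ has VC-dimension at most $d$,
and Theorem~\ref{main} yields a rare vertex in $U$. By symmetry, there is one in $W$. If
$G$ is twin-free, then $|\F(G)|\ge|W|$, and symmetrically $G$ has at least $|U|$ maximal
stable sets. So the first assertion applies as soon as $G$ has enough vertices.

(b) Let $J$ be the set of join-irreducible elements of the lattice. The sets
$\{j\in J:j\not\le x\}$, one for each element $x$, are distinct and form a union-closed
family. If it shatters $S$, then for each $s\in S$ some $x$ lies above $S\sm\{s\}$ but not
above $s$. The join of $S$ is thus not the join of a proper subset, and $|S|\le d$. Now
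Theorem~\ref{main} applies.
\end{proof}

\section{Equivalence with the full conjecture}

Throughout this section we assume that the conjecture is false, and we fix a
counterexample $\G$ with ground set $V=\bigcup\G$. Note that $V\in\G$ and $|\G|\ge2$.
Choose $\varepsilon>0$ such that all frequencies in $\G$ are at most $\frac12-\varepsilon$.

We first prove Theorem~\ref{barrier}. As in the constructions of Ellis, Ivan and
Leader~\cite{EIL}, we use large blocks of elements to make a few patterns dominate the
count. The family formed by a block and its subsets that miss one element can be as large
as we like and has VC-dimension at most~$2$, but its elements are very frequent. We arrange
such blocks in $r$ levels and use a tournament to bring their frequencies just
below~$\frac12$. Doing so creates extra unions at each level. They are paid for by the
preceding level, whose entropy is only half as large, and the first level is supplied
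by~$\G$.

Fix an odd integer $b=2m+1$ with $m\ge7$ and $b\ge1/\varepsilon$. We call the elements of
$\Z_b$ \emph{letters}, put $P=\{1,\ldots,m\}\subseteq\Z_b$, and say that $\beta$
\emph{beats} $\alpha$ if $\beta-\alpha\in P$. This defines a tournament. For an integer
$r\ge2$ let
\[
a_1=b(b+1)r+2\qquad\text{and}\qquad a_i=2^{i-1}a_1.
\]
The ground set is the disjoint union of the following \emph{blocks}, each of which carries
a union-closed \emph{block family}.
\begin{itemize}
\item At level $1$ there is a block $B_\alpha$ for each letter $\alpha$. It consists of
$7a_1$ disjoint copies of $V$. Its block family consists of the sets that meet each copy in
a member of $\G$, and so has at least $2^{7a_1}$ members.
\item At level $i$, for $2\le i\le r$, there is a block $B_{w,c}$ for each word
$w\in\Z_b^i$ and each $c\in P$. It has $2^{a_i}-1$ elements. Its block family consists of
the $2^{a_i}$ subsets that miss at most one element.
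\end{itemize}

A \emph{state} is a word $s\in\Z_b^r$. It \emph{fills} $B_\alpha$ if $s_1=\alpha$, and
\emph{opens} $B_\alpha$ otherwise. It opens a block $B_{w,c}$ of level $i$ if $w$ is a
prefix of $s$. If $w$ is not a prefix of $s$, let $j$ be the first position where the two
differ. Then $s$ fills $B_{w,c}$ precisely in the following cases:
\begin{center}
$j\le i-2$ and $s_j-w_j\in P$;\qquad $j=i-1$ and $s_j-w_j\in P\sm\{c\}$;\qquad $j=i$.
\end{center}

Let $I$ be a non-empty set of states. A block is \emph{full} for $I$ if some state in $I$
fills it. It is \emph{live} if it is not full and some state in $I$ opens it, and it is
\emph{empty} otherwise. Let $\A_I$ be the family of all sets that contain the full blocks,
avoid the empty blocks, and meet each live block in a member of its block family. The union
of a member of $\A_I$ and a member of $\A_J$ lies in $\A_{I\cup J}$. Therefore
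\[
\F_r=\{\emptyset\}\cup\bigcup_I\A_I
\]
is union-closed. We write $\A_s$ for $\A_{\{s\}}$. A state opens $b-1$ blocks of level~$1$
and $m$ blocks of each other level, so all the $\A_s$ have the same size $A$.

We need two lemmas about this construction.

\begin{lemma}\label{freq}
Choose a state $s$ uniformly at random, and then a uniform member of $\A_s$. Each element
lies in this member with probability at most $\frac12-b^{-r}$.
\end{lemma}
\begin{proof}
For an element of level $1$, the probability is at most
\[
\frac1b+\Big(1-\frac1b\Big)\Big(\frac12-\varepsilon\Big)\le\frac12-\frac1{3b}.
\]
A block of level $i\ge2$ is filled or opened with probability
\[
\sum_{j=1}^{i-2}\frac m{b^j}+\frac{m-1}{b^{i-1}}+\frac1{b^{i-1}}=\frac12-\frac1{2b^{i-1}},
\]
where the last term on the left accounts for the states that agree with $w$ in the first
$i-1$ positions. Both bounds are at most $\frac12-b^{-r}$.
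\end{proof}

\begin{lemma}\label{unions}
There are at most $2^{b(b+1)r}$ distinct families $\A_I$. For each $I$, at most $m+3$
blocks of any level $i\ge2$ are live. If $|I|\ge2$, then $|\A_I|\le2^{-a_1}A$.
\end{lemma}
\begin{proof}
Fix $I$. For a word $v$ of length less than $r$, let $\Delta(v)$ be the set of letters
$\alpha$ such that $v\alpha$ is a prefix of a state in $I$. Write $w|_j$ for the prefix of
$w$ of length $j$. By definition, a block $B_{w,c}$ of level $i$ is full if and only if
one of the following holds:
\begin{enumerate}[\rm (i)]
\item for some $j\le i-2$, a letter in $\Delta(w|_{j-1})$ beats $w_j$;
\item a letter in $\Delta(w|_{i-2})$ other than $w_{i-1}+c$ beats $w_{i-1}$;
\item $\Delta(w|_{i-1})$ contains a letter other than $w_i$.
\end{enumerate}
A \emph{winner} of a set of letters is a letter in the set that is beaten by none of the
others. A set has at most one winner. Let $\sigma_0$ be the empty word, and as long as
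$j<r$ and $\Delta(\sigma_j)$ has a winner $\alpha$, put $\sigma_{j+1}=\sigma_j\alpha$.

To count the families, we record for each $j<r$ for which $\sigma_j$ is defined the set
$\Delta(\sigma_j)$ and, if $j\le r-2$, the $b$ sets $\Delta(\sigma_j\alpha)$. There are at
most $2^{b(b+1)r}$ possible records. We claim that the record determines which blocks are
full, live and empty. At level~$1$ this depends only on $\Delta(\sigma_0)$. So consider a
block $B_{w,c}$ of level $i\ge2$. If $w|_{i-2}=\sigma_{i-2}$, then all sets occurring in
(i)--(iii) are recorded, and $w$ is a prefix of a state in $I$ if and only if
$w_i\in\Delta(w|_{i-1})$. Otherwise, let $j\le i-2$ be minimal such that $\sigma_j$ is
undefined or differs from $w|_j$. If a letter in $\Delta(\sigma_{j-1})$ beats $w_j$, then
the block is full. If not, then $w_j\notin\Delta(\sigma_{j-1})$, since $w_j$ is not the
winner. In that case no state in $I$ begins with $w|_j$, none of (i)--(iii) holds, and the
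block is empty. This proves the first assertion.

Call $j\in\{1,\ldots,r\}$ a \emph{fork} if $\sigma_{j-1}$ is defined and
$|\Delta(\sigma_{j-1})|\ge2$. Let $f_j$ be $1$ if $j$ is a fork, and $0$ otherwise. The
number of live blocks of level $1$ is $b-|\Delta(\sigma_0)|\le b-1-f_1$.

Now let $B_{w,c}$ be a live block of level $i\ge2$, so that $w$ is a prefix of a state in
$I$. As (i) fails, $w|_{i-2}=\sigma_{i-2}$. As (iii) fails, $\Delta(w|_{i-1})=\{w_i\}$.
Thus $w$ is determined by the letter $\alpha=w_{i-1}\in\Delta(\sigma_{i-2})$. If $\alpha$
is the winner of $\Delta(\sigma_{i-2})$, then $w|_{i-1}=\sigma_{i-1}$ and $i$ is not a fork.
This case accounts for at most $m(1-f_i)$ blocks. If $\alpha$ is not the winner, then
$i-1$ is a fork. Moreover, since (ii) fails, $\alpha+c$ is the only letter in
$\Delta(\sigma_{i-2})$ that beats $\alpha$. So $\alpha$ also determines $c$. At most three
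letters of a set are beaten exactly once within it, because among any four vertices of a
tournament one is beaten at least twice. Altogether, at most
\[
m-mf_i+3f_{i-1}
\]
blocks of level $i$ are live. This gives the second assertion. It also shows, as $m\ge7$
and $a_{j+1}=2a_j$, that
\[
\log|\A_I|\le\log A-\sum_{j=1}^rf_j\,(7a_j-3a_{j+1})=\log A-\sum_{j=1}^rf_ja_j.
\]
If there is no fork, then $I=\{\sigma_r\}$. The third assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barrier}]
We show that $\F_r$ is a counterexample. By Lemmas~\ref{freq} and~\ref{unions}, the number
of members that contain a given element is at most
\[
\Big(\frac12-b^{-r}\Big)b^rA+2^{b(b+1)r-a_1}A=\frac12b^rA-\frac34A.
\]
On the other hand, $s$ is the only state that opens the block $B_{s,1}$. So the members of
$\A_s$ that miss exactly one element of this block lie in no other $\A_t$. As
$2^{a_r}\ge4b^r$, we obtain
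\[
|\F_r|\ge(1-2^{-a_r})\,b^rA\ge b^rA-\frac14A.
\]
Hence every frequency is smaller than $\frac12$. Furthermore,
$\log|\F_r|\ge\log A\ge a_r\ge2^r$, so that $\log\log|\F_r|\ge r$.

It remains to show that $\F_r$ has VC-dimension $O(r)$, where the implicit constant
depends only on $b$ and $|V|$. Let $S$ be shattered. The blocks of level $1$ have
$7a_1b|V|=O(r)$ elements in total. Any other block contains at most two elements of $S$,
since a member that meets such a block misses at most one of its elements. Form
$S'\subseteq S$ by choosing one element from each block of level at least $2$ that
meets~$S$. By Lemma~\ref{unions}, the trace of each $\A_I$ on $S'$ has at most $2^{(m+3)r}$
members, and thus
\[
2^{|S'|}\le1+2^{b(b+1)r}\,2^{(m+3)r}.
\]
Consequently, $|S|\le2|S'|+O(r)=O(r)$.
\end{proof}

We turn to regular graphs. Here we start from a high power of $\G$, keep only its most
typical members as neighbourhoods, and correct the degrees with a few sets whose effect on
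the family is negligible.

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $g=|\G|$, let $p_j$ be the frequency of $j\in V$ in $\G$, and let $\bar p$ be the
average of the $p_j$. We may assume that $\emptyset\in\G$. Choose an integer $M\ge2$ so
large that the rational numbers
\[
q_j=\frac{M\bar p-p_j}{M-1}
\]
all lie strictly between $0$ and $1$, and let $Q$ be a common denominator for them. Let $L$
be a large multiple of $gQ$, and put $U=V\times\Z_L$. We view subsets of $U$ as $L$-tuples
of subsets of $V$.

Let $\T\subseteq\G^L$ consist of the tuples in which each member of $\G$ occurs exactly
$L/g$ times. For $0\le a<Q$ put
\[
R_a=\{(j,\,aL/Q+t):j\in V,\ 1\le t\le q_jL\}.
\]
All members of $\T$ and all the $R_a$ have size $L|V|\bar p$. An element $(j,i)$ lies in
$p_j|\T|$ members of $\T$ and in $q_jQ$ of the sets $R_a$. Define a bipartite graph $G$
with classes $U$ and $W$ by placing in $W$, for each member of $\T$, exactly $Q$ vertices
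with that neighbourhood, and for each $R_a$ exactly $(M-1)|\T|$ vertices with
neighbourhood~$R_a$. All vertices of $W$ then have the same degree $\beta$, and each vertex
of $U$ has degree
\[
\alpha=Q|\T|\big(p_j+(M-1)q_j\big)=Q|\T|M\bar p.
\]

Let $\F'\subseteq\G^L$ be the family of unions of members of $\T$. Sort the tuples in
$\G^L$ by how often each member of $\G$ occurs. There are at most $(L+1)^g$ classes, and
$\T$ is the largest. Hence $|\F'|\ge g^L/(L+1)^g$.

Each member of $\F(G)\sm\F'$ is the union of a member of $\F'$ and some of the $R_a$, at
least one. Every $R_a$ has at least $L/Q$ entries equal to $V$. Therefore, as $L\to\infty$,
\[
|\F(G)\sm\F'|\le2^Qg^{L-L/Q}=o(|\F'|).
\]
By Hoeffding's inequality, at most $e^{-\varepsilon^2L/2}g^L=o(|\F'|)$ tuples in $\G^L$
have more than $(p_j+\varepsilon/2)L$ entries that contain $j$. Since $\F'$ is invariant
under permuting the entries, $(j,i)$ has frequency at most $p_j+\varepsilon/2+o(1)$ in
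$\F'$, and hence also in $\F(G)$. For large $L$, then, no vertex of $U$ is rare.

Finally, replace each vertex of $U$ by $\alpha$ twins and each vertex of $W$ by $\beta$
twins. The resulting graph is $\alpha\beta$-regular. Its maximal stable sets correspond
bijectively to those of $G$, so it does not satisfy Frankl's conjecture.
\end{proof}

\section{Discussion}

Theorem~\ref{criterion} applies to every class of families with defect at most
$\frac1{16}\log\log N-1$, and there may be other natural classes with this property. It
cannot apply to all families. For the power set of an $n$-set, the uniform distribution
already shows that the defect is at least $(1-h(\frac14))n>0.18n$.

We have not tried to optimise the constants, and the thresholds are far too large for the
finitely many remaining cases in Corollary~\ref{classes} to be checked by computer. For the
VC-dimension, Theorem~\ref{barrier} shows that only the constant can be improved short of
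proving the conjecture. The families $\F_r$ contain long chains, however, so the same need
not be true of Theorem~\ref{height}. Does the conjecture hold for all large families whose
height is bounded by a fixed power of $\log\log N$? Also, the excess over $\frac12$ in
Theorem~\ref{main} tends to zero with $N$. For fixed $d$ and large $N$, can it be replaced
by a positive constant that depends only on~$d$?

The graphs in the proof of Theorem~\ref{regular} have many twins and many $4$-cycles.
Regular graphs of large girth may well be easier than the general case. Our results also
leave open the question of~\cite{BCST} about planar graphs.

\end{document}
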